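\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\DTW}{\mathsf{DTW}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\ca}{\mathtt{a}}
\newcommand{\cb}{\mathtt{b}}
\newcommand{\w}{\texttt{\#}}
\newcommand{\dol}{\texttt{\$}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Low-Distance Dynamic Time Warping Is Hard\\[1ex]
\large Three Letters Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether two strings of length $n$ have Dynamic Time Warping (DTW) distance at most $k$ can be decided in $O(nk)$ time [Kuszmaul; 2019]. Under the Orthogonal Vectors Hypothesis, $n^{1-o(1)}\cdot k$ time is also necessary, even for unit mismatch costs and for every efficiently computable threshold $1\le k\le n/2$ [Boneh, Golan, and Kociumaka; 2026].

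We give a shorter, self-contained proof of this lower bound. The reduction has a single layer of gadgets, one per bit, and its soundness follows by tracking an integer that grows by at most one per gadget. It uses three letters instead of eight, which is optimal because binary DTW takes linear time. The same soundness lemma also yields the known lower bound for DTW pattern matching, now over four letters.
\end{abstract}

\section{Introduction}

Dynamic Time Warping (DTW) compares two sequences while allowing either of them to slow down. An \emph{expansion} of a string is obtained by replacing each character with one or more copies of it. With unit mismatch costs, $\DTW(S,T)$ is the smallest Hamming distance between an expansion of $S$ and an equally long expansion of $T$. Other mismatch costs are also studied, but a lower bound for unit costs applies to the general problem too.

\begin{problem}[DTW]
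Given non-empty strings $S,T$ and a threshold $k$, decide whether $\DTW(S,T)\le k$.
\end{problem}

Dynamic programming solves the problem in $O(n^2)$ time for strings of length $n$~\cite{SC78}. The Orthogonal Vectors Hypothesis (OVH) excludes a polynomial improvement~\cite{ABV15,BK15}, even over three letters~\cite{Kus19}, while two letters admit an $O(n)$-time algorithm~\cite{Kus21}. For small thresholds, Kuszmaul~\cite{Kus19} achieved $O(nk)$ time. Since edit distance can be handled in $O(n+k^2)$ time~\cite{LV88}, one might expect more. Boneh, Golan, and Kociumaka~\cite{BGK26} recently showed that OVH rules this out. We give a simpler proof of their theorem.

\begin{mtheorem}\label{thm:main}
Assume OVH and fix $0<\eps<1$. Let $k_n$ be integers, computable in $O(n)$ time, with $1\le k_n\le n/2$ for all large $n$. Then no deterministic algorithm solves all unit-cost DTW instances with $|S|=|T|=n$ and $k=k_n$ in time $O(n^{1-\eps}k_n)$, even over a three-letter alphabet. Randomized OVH gives the same conclusion for bounded-error algorithms.
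\end{mtheorem}

The alphabet in~\cite{BGK26} has eight letters, five for the reduction and three for padding. By~\cite{Kus21}, three is the least possible number. The complete proof occupies Sections~\ref{sec:prelim} and~\ref{sec:lb} and relies on no earlier result.

\paragraph{Pattern Matching for Dynamic Time Warping.}
The second lower bound of~\cite{BGK26} concerns the following variant.

\begin{problem}[PMDTW]
Given a pattern $P$, a text $Z$, and a threshold $k$, decide whether some non-empty substring of $Z$ is at DTW distance at most $k$ from $P$.
\end{problem}

In Section~\ref{sec:pm}, we derive that bound from the same soundness lemma.

\begin{mtheorem}\label{thm:pm}
Assume OVH. For each $0<\eps<1$, there is $c_\eps>0$ with the following property. Let $m_n,k_n$ be integers, computable in $O(n)$ time, with $c_\eps\log n\le k_n\le m_n/2\le n/2$ for all large $n$. Then no deterministic algorithm solves all unit-cost PMDTW instances with $|P|=m_n$, $|Z|=n$, and $k=k_n$ in time $O(n^{1-\eps}m_n)$, even over a four-letter alphabet. Randomized OVH gives the same conclusion for bounded-error algorithms.
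\end{mtheorem}

\paragraph{Computational Model.}
As in~\cite{BGK26}, algorithms run on a word RAM with $\Theta(\log n)$-bit words, and each input character occupies its own word. Running times are worst-case, and bounded error means error probability at most $1/3$.

\section{Technical Overview}

The Orthogonal Vectors problem (OV) asks whether two lists $X,Y$ of vectors in $\{0,1\}^d$ contain $u\in X$ and $v\in Y$ with $u\cdot v=0$. We reduce it to DTW with a threshold that does not depend on $|X|$.

\begin{theorem}\label{thm:red}
From an OV instance with non-empty lists $X,Y$, one can construct in $O((|X|+|Y|d)d^2)$ time an equivalent DTW instance $(S,T,\kappa)$ with an integer threshold $\kappa=O(|Y|d^2)$. Both strings are over $\{\ca,\cb,\w\}$, begin with $\w$, and have length $O((|X|+|Y|d)d^2)$.
\end{theorem}

\paragraph{The Construction.}
Both strings are sequences of short \emph{tokens} separated by runs of $\w$, and DTW acts on them like an edit distance. Deleting a token of $T$ costs its length. Tokens alternate between two shapes, $\ca^+\cb^+$ and $\ca^+\cb^+\ca^+$. Pairing tokens of the same shape is free, whereas pairing tokens of different shapes that encode bits $x$ and $y$ costs $2+xy$.

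The string $T$ has $2K$ more tokens than $S$, so we must delete two tokens $K$ times. Between the two deletions the shapes are out of phase, and we pay for every pair. Most tokens of $T$ have length $2d+3$. The exceptions are \emph{gates} of length $2$, which delimit the vectors of $Y$. A double deletion therefore costs at least $D=2d+5$ unless it removes two gates. In that case, a whole vector $v\in Y$ is compared with $d$ consecutive tokens of $S$, and the cost is below $D$ only if these tokens spell a vector orthogonal to $v$. The threshold $KD-1$ asks for one such saving.

\paragraph{Comparison with Previous Lower Bounds.}
The outer plan is that of~\cite{BGK26}: repeat $Y$ cyclically, force many switches between zero-cost diagonals, and let an orthogonal pair make one switch cheaper. The batching, padding, and input-reading steps in Section~\ref{sec:final} also follow that paper, and Lemma~\ref{lem:token} is a variant of its identity $\DTW(\ca^{1+x}\cb,\cb^{1+y}\ca)=2+\min(x,y)$.

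The difference lies in the reduction. In~\cite{BGK26}, guarded coordinate gadgets are assembled into vector gadgets, which are then interleaved with narrow copies, walls, and dummy vectors. Each layer needs its own argument about paths in the alignment graph. Here the ends of a vector are marked only by run lengths, so one layer suffices: after collapsing runs, both strings are prefixes of $(\w\ca\cb\w\ca\cb\ca)^\infty$. We need no vector-gadget lemma, narrow gadgets, dummy vectors, or alignment graph. In exchange, Theorem~\ref{thm:red} loses a factor of $d$ against its counterpart in~\cite{BGK26}, which has no effect on Main Theorem~\ref{thm:main}.

Several smaller ingredients are known as well. Simulating edit distance in DTW through a separating letter appears in~\cite{ABV15,Kus19}. Long runs are a standard way to force matches; see~\cite{Wan26} for a recent use over three letters. Backurs and Indyk~\cite{BI16} use separators to exclude windows that straddle two vectors. Deleting two delimiters and substituting everything between them also occurs in a reduction for weighted edit distance~\cite{BGoK25}.

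\section{Preliminaries}\label{sec:prelim}

\paragraph{Dynamic time warping.}
A \emph{run} is a maximal block of equal letters. Expanding a string amounts to lengthening some of its runs, so each run keeps its identity in an expansion. For two strings of equal length, a position is a \emph{match} if they agree there, and a \emph{mismatch} otherwise.

Our strings begin and end with $\w$. Their $\w$-runs are called \emph{walls}, and the strings over $\{\ca,\cb\}$ between consecutive walls are called \emph{tokens}. For tokens $A,B$, we write $\cost(A,B)=\DTW(\w A\w,\w B\w)$.

\begin{observation}\label{obs:script}
Let $S,T$ be such strings. Delete some tokens of $T$ so that the remaining ones can be paired, in order, with all tokens of $S$. Then $\DTW(S,T)$ is at most the total length of the deleted tokens plus the total cost of the pairs.
\end{observation}
\begin{proof}
For a deleted token $B$, align $\w^{|B|+2}$ with $\w B\w$. For a pair $(A,B)$, take optimal expansions of $\w A\w$ and $\w B\w$. Concatenate these pieces in order, inserting a long run of $\w$ into both strings before, between, and after them. The results are expansions of $S$ and $T$.
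\end{proof}

\paragraph{Orthogonal Vectors.}
We use the same hypothesis as~\cite{BGK26}. It follows from the Strong Exponential Time Hypothesis~\cite{Wil05}.

\begin{hypothesis}[OVH]
For each $\eps>0$, there is $c>0$ such that OV with $|X|=|Y|=s$ and dimension $\lceil c\log s\rceil$ has no deterministic $O(s^{2-\eps})$-time algorithm. \emph{Randomized OVH} excludes bounded-error algorithms as well.
\end{hypothesis}

\section{Lower Bound for the DTW Problem}\label{sec:lb}

\subsection{Reduction}

\subsubsection{Gadgets}

All pairing costs come from one identity.

\begin{lemma}\label{lem:token}
For positive integers $e,f,p,q,r$, we have $\cost(\ca^e\cb^p,\ \ca^f\cb^q\ca^r)=\min(r,\,p+q)$.
\end{lemma}
\begin{proof}
Let $U=\w\ca^e\cb^p\w$ and $V=\w\ca^f\cb^q\ca^r\w$. For cost $r$, match the first three runs of $U$ and $V$, and stretch the last $\w$ of $U$ over $\ca^r$. For cost $p+q$, align $\ca^e$ with $\ca^f\cb^q\ca^r$, and stretch the last $\w$ of $V$ over $\cb^p$.

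Conversely, take equally long expansions $U',V'$. If the last $\ca$-run of $V'$ contains no match, there are at least $r$ mismatches. If it contains a match, then every $\cb$ of $U'$ comes after that position and every $\cb$ of $V'$ comes before it. This gives at least $p+q$ mismatches.
\end{proof}

By appending a zero coordinate if necessary, assume that $d$ is odd. Set
\[
\ell=d+1\qquad\text{and}\qquad D=2d+5 .
\]
Let $u_0,u_1,\ldots$ and $v_0,v_1,\ldots$ repeat the lists $X$ and $Y$ cyclically. A \emph{bit token} encoding $x\in\{0,1\}$ is
\[
\ca\cb^{1+x}\quad\text{at an even index},\qquad\qquad \ca\cb\ca^{2+x}\quad\text{at an odd index}.
\]
We define token sequences $A_0,A_1,\ldots$ and $B_0,B_1,\ldots$, each divided into consecutive \emph{groups} of $\ell$ tokens, numbered from $0$.
\begin{itemize}
\item Group $\alpha$ of the first sequence consists of $d$ bit tokens encoding $u_\alpha[1],\ldots,u_\alpha[d]$, followed by the \emph{separator} $\ca\cb^2\ca^3$.
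\item Group $\beta$ of the second sequence consists of the \emph{gate} $\ca\cb$, followed by $d$ bit tokens encoding $v_\beta[1],\ldots,v_\beta[d]$. In each of these bit tokens, the first $\ca$ is repeated until the token has length $D-2$. This is possible because $D-2\ge5$.
\end{itemize}
As $\ell$ is even, gates have even indices and separators have odd indices. So every token has the shape $\ca^+\cb^+$ at an even index and $\ca^+\cb^+\ca^+$ at an odd index. Tokens of the same shape have a common expansion, and Lemma~\ref{lem:token} covers different shapes.

\begin{corollary}\label{cor:costs}
If $j-i$ is even, then $\cost(A_i,B_j)=0$. If $j-i$ is odd and $B_j$ encodes a bit $y$, then
\[
\cost(A_i,B_j)=\begin{cases}
2+xy & \text{if $A_i$ encodes a bit $x$,}\\
3 & \text{if $A_i$ is a separator.}
\end{cases}
\]
These values do not depend on the lengths of the leading $\ca$-runs.\qed
\end{corollary}

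For $i\le i'$ and $j<j'$, define
\[
S_{i,i'}=\w\,A_i\,\w\,A_{i+1}\,\w\cdots\w\,A_{i'-1}\,\w,
\qquad
T_{j,j'}=\w\,B_j\,\w^{3D}B_{j+1}\,\w^{3D}\cdots\w^{3D}B_{j'-1}\,\w,
\]
where $S_{i,i}=\w$. We number the walls so that token $h$ lies between walls $h$ and $h+1$.

\subsubsection{YES Instances}

\begin{lemma}\label{lem:yes}
Let $K=|Y|\ell/2$ and $N=(|X|+2K)\ell$. If $X,Y$ contain an orthogonal pair, then $\DTW(S_{0,N},T_{0,N+2K})<KD$.
\end{lemma}
\begin{proof}
Choose $\alpha\in[K\dd K+|X|)$ and $\beta\in[\alpha\dd\alpha+|Y|)$ with $u_\alpha\cdot v_\beta=0$. Let $r=(\beta-\alpha)\ell/2$, so $0\le r<K\le\beta$. The string $T_{0,N+2K}$ has $|X|+2K+|Y|>\beta+K$ groups. We can thus delete the following $2K$ of its tokens:
\begin{itemize}
\item the first two tokens in each of $r$ groups before group $\beta$;
\item the gates of groups $\beta$ and $\beta+1$;
\item the first two tokens in each of $K-1-r$ groups after group $\beta+1$.
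\end{itemize}
Their total length is $(K-1)D+4$. Pair the remaining tokens with $A_0,\ldots,A_{N-1}$. The bit tokens of group $\beta$ come after $2r+1$ deletions, so $B_{\beta\ell+c}$ is paired with $A_{\alpha\ell+c-1}$ for $c\in[1\dd d]$. By Corollary~\ref{cor:costs}, these pairs cost $2d+u_\alpha\cdot v_\beta=2d$ in total. Every other token comes after an even number of deletions and is paired for free. Observation~\ref{obs:script} bounds the distance by $(K-1)D+4+2d=KD-1$.
\end{proof}

\subsubsection{NO Instances}

\begin{lemma}\label{lem:no}
Suppose that $X,Y$ contain no orthogonal pair. If $j-i$ is even and $j'-i'\ge j-i+2K$ for an integer $K\ge1$, then $\DTW(S_{i,i'},T_{j,j'})\ge KD$.
\end{lemma}
\begin{proof}
Suppose that equally long expansions $S',T'$ of the two strings have fewer than $KD$ mismatches. Mark one position $t_h$ in each wall $h$ of $T'$. In the two outer walls, mark the first and the last position of $T'$, which are matches. In any other wall, mark a match if there is one, and a middle position otherwise. Let $\sigma_h$ be the index of the last wall of $S'$ that starts at or before $t_h$, and call $o_h=h-\sigma_h$ the \emph{offset}. The offset goes from $j-i$ to $j'-i'$, and $o_{h+1}\le o_h+1$ because $\sigma_h$ never decreases.

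For $r\in[0\dd K]$, let $h_r$ be the first index at which the offset equals $j-i+2r$. Then $h_0<\cdots<h_K$, so for some $r$ there are fewer than $D$ mismatches between $t_{h_r}$ and $t_{h_{r+1}}$. Every mark in this stretch, including its two ends, is a match. Otherwise, the stretch would contain half of a wall with no match, and hence at least $D$ mismatches. So each of these marks $t_h$ lies in wall $\sigma_h$ of $S'$.

Let $o=o_{h_r}$, which is even. Let $g'=h_{r+1}-1$, and let $g\le g'$ be the last index with $o_g\le o$. Since the offset grows by at most one per step, we have $h_r\le g<g'$ and
\[
o_g=o,\qquad o_{g+1}=\cdots=o_{g'}=o+1,\qquad o_{g'+1}=o+2 .
\]
In particular, $\sigma_g=\sigma_{g+1}$, so the token $B_g$ faces only copies of $\w$. The same holds for $B_{g'}$. For $g<h<g'$, we have $\sigma_{h+1}=\sigma_h+1$, so the fragments of $S'$ and $T'$ from $t_h$ to $t_{h+1}$ are expansions of $\w A_{h-o-1}\w$ and $\w B_h\w$. Counting the mismatches in the stretch gives
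\[
|B_g|+|B_{g'}|+\sum_{g<h<g'}\cost(A_{h-o-1},B_h)\ \le\ D-1\ =\ 4+2d .
\]
Each token $B_h$ has length $2$ or $D-2$, so both $B_g$ and $B_{g'}$ are gates. The sum therefore includes the $d$ bit tokens of some $v_\beta$. Since $o+1$ is odd, Corollary~\ref{cor:costs} shows that each of them contributes at least $2$, and hence exactly $2$. Their partners are thus $d$ consecutive tokens with no separator among them, that is, the bit tokens of some $u_\alpha$. All $d$ bit products vanish, so $u_\alpha\cdot v_\beta=0$, a contradiction.
\end{proof}

\subsubsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
With $K$ and $N$ as in Lemma~\ref{lem:yes}, output $S=S_{0,N}$, $T=T_{0,N+2K}$, and $\kappa=KD-1=O(|Y|d^2)$. Lemmas~\ref{lem:yes} and~\ref{lem:no} give the equivalence. Each string has $O((|X|+|Y|d)d)$ tokens and walls, each of length $O(d)$, and can be written down in linear time.
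\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:main}}\label{sec:final}

It remains to reach the prescribed length and threshold. This requires no new letters.

\begin{lemma}\label{lem:pad}
Let $S,T$ begin with $\w$, and let $0\le\kappa\le k$ and $n>k+\max(|S|,|T|)$ be integers. The length-$n$ strings
\[
\widehat S=\w^{\,n-|S|}\,S
\qquad\text{and}\qquad
\widehat T=\cb^{\,k-\kappa}\,\w^{\,n-|T|-k+\kappa}\,T
\]
satisfy $\DTW(\widehat S,\widehat T)\le k$ if and only if $\DTW(S,T)\le\kappa$.
\end{lemma}
\begin{proof}
Prepending $\w^{\,k-\kappa+n}$ and $\cb^{\,k-\kappa}\w^n$ to expansions of $S$ and $T$ gives expansions of $\widehat S$ and $\widehat T$ with $k-\kappa$ more mismatches. Conversely, take expansions of $\widehat S$ and $\widehat T$ with at most $k$ mismatches. The second begins with exactly $e\ge k-\kappa$ copies of $\cb$. The first begins with more than $k$ padding copies of $\w$, which forces $e\le k$. Removing the first $e$ positions, all of them mismatches, leaves expansions of $S$ and $T$ with at most $\kappa$ mismatches.
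\end{proof}

Very small thresholds are handled by the usual bound for unordered search.

\begin{lemma}\label{lem:read}
Any bounded-error algorithm that rejects $\w^n$ and accepts $\w^j\ca\w^{n-1-j}$ for all $0<j<n-1$ takes $\Omega(n)$ time.
\end{lemma}
\begin{proof}
If it always reads fewer than $(n-2)/3$ characters of $\w^n$, then it reads some interior position with probability below $1/3$. Writing $\ca$ there changes the acceptance probability by less than $1/3$, which is not enough.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Suppose that an $O(n^{1-\eps}k_n)$-time algorithm exists. The string $\w\ca^{n-2}\w$ is at distance at least $n-2>k_n$ from $\w^n$, and at distance $0$ from the other strings in Lemma~\ref{lem:read}. Hence $n^{1-\eps}k_n=\Omega(n)$, that is, $k_n=\Omega(n^\eps)$.

Let $c$ be the constant that OVH provides for $\eps/2$. Consider an OV instance with $|X|=|Y|=s$ and $d=\lceil c\log s\rceil$, where $s$ is large. Put $n=sd^4$ and $k=k_n$. Split $Y$ into parts of size at most $\lceil k/d^4\rceil\le s$, using at most $2sd^4/k=2n/k$ parts. Apply Theorem~\ref{thm:red} to $X$ and each part. The resulting strings have length $O(sd^3)<n/2$, and the threshold is $O(k/d^2+d^2)\le k$ because $k=\Omega(n^\eps)$. Since $k\le n/2$, Lemma~\ref{lem:pad} turns each instance into an equivalent one with length $n$ and threshold $k$. We run the assumed algorithm on all of them and accept if any is accepted.

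Each part takes $O(n+n^{1-\eps}k)=O(n^{1-\eps}k)$ time. In the randomized case, we take the majority of $O(\log n)$ runs per part, so that all answers are correct with probability at least $2/3$. The total time is $O(n^{2-\eps}\log n)=O(s^{2-\eps/2})$, contrary to the choice of $c$.
\end{proof}

\section{Lower Bound for the PMDTW Problem}\label{sec:pm}

\subsection{Reduction}

An occurrence may start anywhere in the text, so the lengths of the strings no longer force the offset to grow. We force it by fixing both ends of the pattern modulo $4$.

Append at most three zero coordinates so that $4$ divides $\ell$, and let $M=(|Y|+1)\ell+2$. All walls below have length $3D$.
\begin{itemize}
\item The pattern $P$ has the tokens $B_0,\ldots,B_M$, except that $B_0$ and $B_M$ are each replaced by the \emph{anchor} $\cb^{3D}$.
\item The text $Z$ has the tokens $A_i$ for $0\le i<(|X|+2|Y|)\ell$. The leading $\ca$-run of $A_i$ is lengthened to $D$ if $4\mid i$, and to $3D$ otherwise.
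\end{itemize}
Thus $|P|=O(|Y|d^2)$ and $|Z|=O((|X|+|Y|)d^2)$. The threshold is $\kappa=3D-1=6d+14$.

\begin{lemma}\label{lem:pm}
Some non-empty substring of $Z$ is at distance at most $\kappa$ from $P$ if and only if $X,Y$ contain an orthogonal pair. If so, the substring can be chosen to begin with $\w$.
\end{lemma}
\begin{proof}
\emph{YES instances.} Choose $\beta\in[1\dd|Y|]$ and $\alpha\in[|Y|\dd|Y|+|X|)$ with $u_\alpha\cdot v_\beta=0$. Take the $M-1$ text tokens with indices from $(\alpha-\beta)\ell$ to $(\alpha-\beta+|Y|+1)\ell$, together with their walls. Delete the gates of groups $\beta$ and $\beta+1$ from $P$, at cost $4$, and pair the remaining tokens in order. Each anchor meets a token of the form $\ca^D\cb^p$, at cost at most $D$. The bits of $v_\beta$ meet those of $u_\alpha$, at cost $2d$. All other pairs are free. By Observation~\ref{obs:script}, the distance is at most $4+2D+2d=\kappa$.

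\emph{NO instances.} Suppose that expansions of $P$ and of a substring of $Z$ have fewer than $3D$ mismatches. Then every wall and every anchor of the pattern contains a match. Mark a match $t_h$ in each pattern wall $h\in[0\dd M+1]$, and let $\sigma_h$ be the text wall containing it.

Because the first anchor contains a match, at least one text token lies between $t_0$ and $t_1$. The pattern has no $\ca$ there, so each such token causes at least $D$ mismatches, and at least $3D$ unless its index is divisible by $4$. The same applies between $t_M$ and $t_{M+1}$. Hence each of these two ranges holds exactly one text token, whose index is divisible by $4$. It follows that $\sigma_1\equiv1$ and $\sigma_M\equiv0\pmod4$, and that fewer than $D$ mismatches lie between $t_1$ and $t_M$.

Next, $\sigma_{h+1}\le\sigma_h+1$ for $1\le h<M$. Otherwise, the whole text wall $\sigma_h+1$ lies between $t_h$ and $t_{h+1}$. It contains a match, which belongs to pattern wall $h$ or $h+1$. Text token $\sigma_h$ or $\sigma_h+1$, respectively, then faces only copies of $\w$ and causes at least $D$ mismatches, which is impossible.

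So the offset $h-\sigma_h$ never decreases for $h\in[1\dd M]$. It starts at $0$ and ends at $2$ modulo $4$, so it grows by at least $2$. The fragments from $t_1$ to $t_M$ are expansions of $S_{\sigma_1,\sigma_M}$ and $T_{1,M}$ with fewer than $D$ mismatches. By Lemma~\ref{lem:no} with $K=1$, there is an orthogonal pair.
\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:pm}}

Let $c$ be the constant that OVH provides for $\eps/2$, set $c_\eps=7c$, and suppose that an $O(n^{1-\eps}m_n)$-time algorithm exists. Running it with the pattern $\ca^{m_n}$ on the texts of Lemma~\ref{lem:read} shows that $m_n=\Omega(n^\eps)$.

Take an OV instance with $|X|=|Y|=s$ for large $s$, and pad its dimension $\lceil c\log s\rceil$ to $d$ as above. Put $n=sd^4$, $m=m_n$, and $k=k_n$. Split $Y$ into at most $2n/m$ parts of size at most $\lceil m/d^4\rceil$. For each part, the reduction gives $|P|=O(m/d^2+d^2)\le m/2$, $|Z|=O(sd^2)\le n$, and $\kappa=6d+14\le c_\eps\log n\le k$. Since $k\le m/2$, we can use a fourth letter $\dol$ to form strings of lengths $m$ and $n$:
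\[
\widehat P=\dol^{\,k-\kappa}\,\w^{\,m-|P|-k+\kappa}\,P,
\qquad
\widehat Z=\w^{\,n-|Z|}\,Z .
\]

The instance $(\widehat P,\widehat Z,k)$ is equivalent to $(P,Z,\kappa)$. In one direction, stretch the first $\w$ of the substring from Lemma~\ref{lem:pm} over the padding of $\widehat P$, which adds $k-\kappa$ mismatches. In the other, drop all positions holding $\dol$, which removes at least $k-\kappa$ mismatches. What remains is an expansion of $P$ aligned with a fragment of an expansion of $Z$, and such a fragment is an expansion of a substring of $Z$.

Solving all parts, with majority voting in the randomized case, takes $O((n/m)\cdot n^{1-\eps}m\log n)=O(s^{2-\eps/2})$ time. This contradicts the choice of $c$.\qed

\end{document}
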